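# A short proof that liftings of diagonal type are cocycle deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angiono and García Iglesias proved that every lifting of a finite-dimensional Nichols algebra of diagonal type is one of the Hopf algebras $\mathfrak u(\lambda)$ and is a cocycle deformation of its associated graded Hopf algebra. Their proof rests on a computer-assisted case analysis of more than fifty pages. We replace that analysis by one vanishing theorem for the third cohomology of the Drinfeld double, which follows quickly from invariance under reflections. The vanishing lets us extend the degree operator to any lifting. A linear recursion then produces the cocycle.

## 1. Introduction

Let $\Bbbk$ be algebraically closed of characteristic zero and let $H$ be a cosemisimple Hopf algebra, possibly infinite-dimensional. We abbreviate Yetter–Drinfeld to YD. Let $V=\bigoplus_{i=1}^\theta\Bbbk x_i$ be a principal realization over $H$: each $\Bbbk x_i$ is a YD module given by a group-like $g_i$ and a character $\chi_i$. Assume that the Nichols algebra $B=T(V)/I$ is finite-dimensional. Put
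$$\mathcal T=T(V)\#H,\qquad A=B\#H=\mathcal T/J_0 ,$$
and let $\pi:\mathcal T\to A$ be the projection.

As in [AAG, §1.1], a *lifting* is a Hopf algebra $L$ with $\operatorname{gr}L=A$ for the coradical filtration $(L_n)$, together with a *lifting map*. This is a filtered Hopf algebra map $\phi:\mathcal T\to L$ with $\operatorname{gr}\phi=\pi$. Its kernel $J$ satisfies $\operatorname{gr}J=J_0$.

**Theorem 1** (Angiono–García Iglesias [AG, Theorem 1.1]). *Let $L$ be a lifting.*

1. *There is $\lambda\in\mathcal R$ such that $L\simeq\mathfrak u(\lambda)$.*
2. *$L$ is a cocycle deformation of $A$.*

The definitions of $\mathcal R$ and $\mathfrak u(\lambda)$ are recalled in §5. In [AG] the theorem is phrased in terms of the coradical and the infinitesimal braiding. It is reduced at once to the form above by Angiono's theorem that a finite-dimensional diagram of diagonal type is generated in degree one [An, Theorem 2]. We make the same reduction; §6 comments on the hypotheses. In particular, the theorem covers all finite-dimensional pointed Hopf algebras with abelian group.

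**Previous work.** Andruskiewitsch and Schneider [AS] classified the liftings over finite abelian groups whose order has no prime factor $\le7$. Masuoka [M] and Grunenfelder–Mastnak [GM] showed that these are cocycle deformations. The recursive construction of $\mathfrak u(\lambda)$ comes from [A+]. In [AAG], Theorem 1 was reduced to the nonvanishing of certain algebras and proved in Cartan type $A$. The appendix of [AG] checks this nonvanishing diagram by diagram, using Gröbner bases. I know of no other proof of the general theorem.

**What is new.** The new results are the vanishing theorem (Theorem 2) and the deduction of Theorem 1 from it. No result of [AG] is used, and we do no case analysis or machine computation. Besides general Hopf algebra theory, we use two earlier facts, stated in §2. One of them was proved by inspecting the defining relations, so we do not claim independence from the classification of Nichols algebras. The appendix of [AG] also shows that every $\lambda\in\mathcal R$ gives a lifting. That converse is not part of Theorem 1, and we neither use nor reprove it.

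The cohomological view of liftings is due to Gerstenhaber–Schack [GS] and Mastnak–Witherspoon [MW], among others, and its link with the double to Taillefer [T]. A different third-cohomology criterion appears in [AAM]. Section 3 imitates the relation module of a group presentation. Section 4 imitates the classical linearization of an Euler vector field.

## 2. The vanishing theorem

Grade $T(V)$ by $\mathbb Z^\theta$, with $\deg x_i=\alpha_i$. The groups $\Gamma=\langle g_i\rangle$ and $X=\langle\chi_i\rangle$ are abelian. For $\gamma=\sum c_i\alpha_i$ put $|\gamma|=\sum c_i$, $g_\gamma=\prod g_i^{c_i}$ and $\chi_\gamma=\prod\chi_i^{c_i}$. The algebra $B$ depends only on the bicharacter $q(\alpha,\beta)=\chi_\beta(g_\alpha)$. Let
$$Z=\{\delta\in\mathbb Z^\theta: q(\delta,\gamma)=q(\gamma,\delta)=1\text{ for all }\gamma\}.$$

Let $D_n\subset\mathbb N^\theta$ be the set of degrees occurring in $\operatorname{Tor}^B_n(\Bbbk,\Bbbk)$. Thus $D_0=\{0\}$ and $D_1=\{\alpha_1,\dots,\alpha_\theta\}$, while $D_2$ is the set of degrees of $I/(VI+IV)$, the space of minimal relations.

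**Fact A** (Angiono–Kochetov–Mastnak [AKM, Proposition 6.2]). *For a principal realization over an abelian group with $\dim B<\infty$, we have $(g_\gamma,\chi_\gamma)\ne(g_i,\chi_i)$ for all $\gamma\in D_2$ and all $i$.*

This statement about degrees is the usual reason why a relation cannot be deformed into a generator. Applied to the realization of $q$ over $\mathbb Z^\theta/Z$, it gives
$$(D_2-D_1)\cap Z=\varnothing. \tag{1}$$

Let $U=U_q=U^+\otimes U^0\otimes U^-$ be the Drinfeld double of [H2]. It is $\mathbb Z^\theta$-graded. Here $U^+\simeq B$ has generators $E_i$ of degree $\alpha_i$, and $U^-\simeq B^{\rm op}$ has generators $F_i$ of degree $-\alpha_i$. The algebra $U^0$ consists of Laurent polynomials in elements $K_i,K_i'$, and
$$E_iF_j-F_jE_i=\delta_{ij}(K_i-K_i').$$
Conjugation by $K_i$ and $K_i'$ acts in degree $\gamma$ by $q(\alpha_i,\gamma)$ and $q(\gamma,\alpha_i)^{-1}$ respectively.

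Let $\mathcal O=\mathcal O_q$ be the category of $\mathbb Z^\theta$-graded $U$-modules on which $K_i,K_i'$ act in degree $\gamma$ by these same scalars. Write $\Bbbk_\gamma$ for the corresponding one-dimensional $U^0$-module in degree $\gamma$. The modules $U\otimes_{U^0}\Bbbk_\gamma$ are projective generators of $\mathcal O$. For $\delta\in Z$ we regard $\Bbbk_\delta$ as a trivial $U$-module; it lies in $\mathcal O$.

**Fact B** (Heckenberger [H1], [H2, §6]; Heckenberger–Yamane [HY]). *For each $i$ there is a reflection $s_i$ of $\mathbb Z^\theta$ that changes only the $i$-th coordinate and has the following properties. The bicharacter $q'$ defined by $q'(s_i\alpha,s_i\beta)=q(\alpha,\beta)$ has a finite-dimensional Nichols algebra. There is an algebra isomorphism $U_q\to U_{q'}$ that acts by $s_i$ on degrees and on the exponents of the monomials $K^\gamma$ and $K'^\gamma$. Moreover, some finite sequence of successive reflections carries $\mathbb N^\theta$ to $-\mathbb N^\theta$.*

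Each such Lusztig isomorphism gives an equivalence $\mathcal O_q\simeq\mathcal O_{q'}$ sending $\Bbbk_\delta$ to $\Bbbk_{s_i\delta}$.

**Theorem 2.** *$\operatorname{Ext}^3_{\mathcal O}(\Bbbk_0,\Bbbk_\delta)=0$ for every $\delta\in Z$.*

*Proof.* The bar resolution of $\Bbbk_0$ relative to $U^0$ is a projective resolution in $\mathcal O$. Hence $\operatorname{Ext}^\bullet_{\mathcal O}(\Bbbk_0,\Bbbk_\delta)$ is dual to the homology of a complex with finite-dimensional terms
$$\bigl(U^{\otimes_{U^0}n}\otimes_{U^0}\Bbbk_0\bigr)_\delta\simeq\bigl((U^+\otimes U^-)^{\otimes n}\bigr)_\delta .$$
Filter this complex by the total number of letters $E_i,F_i$. The commutators $[E_i,F_j]$ lower that number. So the associated graded complex is the degree $\delta$ part of the bar complex of the tensor product algebra $U^+\otimes U^-$.

Suppose that $\operatorname{Ext}^3_{\mathcal O}(\Bbbk_0,\Bbbk_\delta)\ne0$. By the Künneth formula, $\delta\in D_a-D_b$ for some $a+b=3$. Equation (1) excludes $(a,b)=(2,1)$ and $(1,2)$. Therefore
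$$\delta\in D_3\quad\text{or}\quad-\delta\in D_3. \tag{2}$$
In particular, $\delta$ is nonzero and lies in $\mathbb N^\theta$ or in $-\mathbb N^\theta$.

Reflections preserve the Ext group, so (2) holds after any sequence of reflections. Follow a sequence that carries $\mathbb N^\theta$ to $-\mathbb N^\theta$. At some step a reflection $s_i$ changes the sign of the image of $\delta$. Replace $(q,\delta)$ by the pair just before that step. Since $s_i$ changes only one coordinate, all other coordinates of $\delta$ vanish. Thus $\delta\in\mathbb Z\alpha_i$.

In the degrees $\mathbb N\alpha_i$, the bar complex of $B$ is that of $\Bbbk[x_i]/(x_i^N)$, where $N\geq2$ is the order of $q_{ii}=q(\alpha_i,\alpha_i)$. The periodic resolution shows that $\operatorname{Tor}_3$ of this algebra lies in degree $N+1$. So $\delta=\pm(N+1)\alpha_i$, and $q(\alpha_i,\delta)=q_{ii}^{\pm1}\neq1$. This contradicts $\delta\in Z$. ∎

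## 3. The relation module

Let $L$ be a lifting. A superscript $+$ on $\mathcal T$, $H$ or $B$ denotes the augmentation ideal. Define
$$M_L=J/J\mathcal T^+ .$$
This is a YD module over $L$, under left multiplication and the coadjoint coaction
$$a\mapsto a_{-1}\otimes a_0=\phi(a_1Sa_3)\otimes a_2. \tag{3}$$
The coaction preserves $J$ and $J\mathcal T^+$ because $J$ is a Hopf ideal. We give $M_L$ the filtration induced by the degree filtration of $\mathcal T$. For the trivial lifting $(A,\pi)$ we obtain the graded module $M:=M_A=I/IV$.

**Lemma 3.** *There is an exact sequence of $L$-modules*
$$0\to M_L\to L\otimes_HV\to L\otimes_H\Bbbk\to\Bbbk\to0. \tag{4}$$
*Its terms are finite-dimensional and semisimple over $H$. Moreover, $\operatorname{gr}M_L=M$ as YD modules over $A$.*

*Proof.* We have $\mathcal T/\mathcal TH^+=T(V)$ and $\mathcal T^+/\mathcal TH^+=\mathcal T\otimes_HV$. So the middle terms of (4) are
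$$\mathcal T^+/(J\mathcal T^++\mathcal TH^+)\quad\text{and}\quad \mathcal T/(J+\mathcal TH^+).$$
Since $\operatorname{gr}L=A$, the right $H$-module $L$ is free of rank $\dim B$. Hence $J\cap\mathcal TH^+=JH^+$, which gives exactness. Every term is an $H$-subquotient of $T(V)$, so it is semisimple. By (4), $\dim M_L=(\theta-1)\dim B+1$ for every lifting. The natural surjection $M\to\operatorname{gr}M_L$ is therefore bijective. ∎

Call a $\mathbb Z$-graded YD module over $A$ *diagonal* if each component is a direct sum of one-dimensional YD modules over $H$, of types $(g,\chi)\in\Gamma\times X$. Such a module is graded by $G=\mathbb Z\times\Gamma\times X$.

The usual passage from YD modules to modules over the double makes a diagonal module a $U$-module. Explicitly, $K_i$ and $K'_i$ act on type $(g,\chi)$ by $\chi(g_i)$ and $\chi_i(g)^{-1}$, and
$$E_iy=x_iy,\qquad F_iy=\zeta_i(y_{-1})K_i'y_0 .$$
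Here $\zeta_i\in A^*$ vanishes outside degree one, and $\zeta_i(x_jh)=\delta_{ij}\varepsilon(h)$. A $G$-graded $U$-linear map between diagonal modules is a YD morphism, because the $\zeta_i$ generate the dual of the Nichols algebra.

**Lemma 4.** *Let $0\to\Bbbk w\to Y\to M\to0$ be an extension of graded YD modules over $A$, where $\Bbbk w$ is trivial and has degree $n\ge1$. If $Y$ is a semisimple $H$-module, the extension splits.*

*Proof. Step 1: $\operatorname{Ext}^1_{\mathcal O}(M,\Bbbk_\delta)=0$ for $\delta\in Z$ with $|\delta|\ge1$.* For $L=A$, formula (3) makes (4) an exact sequence in $\mathcal O$:
$$0\to M\to B\otimes V\to B\to\Bbbk_0\to0 .$$
The middle terms are free over $U^+$ on their elements of lowest total degree, which the $F_i$ kill. They are thus $\bigoplus_iP(\alpha_i)$ and $P(0)$, where $P(\mu)=U\otimes_{U^0U^-}\Bbbk_\mu$ is the Verma module.

By Frobenius reciprocity, $\operatorname{Ext}^j_{\mathcal O}(P(\mu),\Bbbk_\delta)$ is the graded Ext group $\operatorname{Ext}^j_{U^-}(\Bbbk_\mu,\Bbbk_\delta)$. It vanishes unless $|\delta|\le|\mu|-j$. The long exact sequences and Theorem 2 now give
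$$\operatorname{Ext}^1_{\mathcal O}(M,\Bbbk_\delta)\hookrightarrow \operatorname{Ext}^2_{\mathcal O}(B^+,\Bbbk_\delta)\hookrightarrow \operatorname{Ext}^3_{\mathcal O}(\Bbbk_0,\Bbbk_\delta)=0 .$$

*Step 2: $Y$ is diagonal.* It suffices to lift each vector of type $(g,\chi)$ in $M_n$ to a vector of the same type. By semisimplicity it has a lift $v$ on which $H$ acts by $\chi$. By cosemisimplicity some lift $v+tw$ has $H$-coaction given by $g$. The $H$-coaction on $v$ is then
$$v\mapsto g\otimes v+t(g-1)\otimes w .$$
One of these two lifts works unless $t\ne0$, $g\ne1$ and $\chi\ne\varepsilon$. In that case the YD condition gives
$$h_1(g-1)Sh_2=\chi(h)(g-1)\qquad(h\in H). \tag{5}$$

Choose a simple subcoalgebra $C$ and $h\in C$ with $\chi(h)\neq\varepsilon(h)$. Put $h'=\chi(h_1)h_2\in C$. Then (5) gives $hg-gh'=h-h'\ne0$, so $C=Cg$ or $C=gC$. All powers of $g$ then lie in the finite-dimensional space $S(C)C+CS(C)$, so $g$ has finite order.

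By (5), $(g-1)^j$ has weight $\chi^j$ for the adjoint action. Thus $\Bbbk\langle g\rangle$ is a direct sum of weight spaces, and multiplication by $g-1$ changes every weight. Its trace is therefore zero. But in the basis of group elements its trace is $-\operatorname{ord}(g)$, a contradiction.

*Step 3.* We may now view the extension as one of $G$-graded $U$-modules, with $U^0$ acting as prescribed above. Regrading along $\iota(\gamma)=(|\gamma|,g_\gamma,\chi_\gamma)$ takes a projective resolution in $\mathcal O$ to one in this category. So the extension class lies in
$$\prod_{\iota(\delta)=(n,1,\varepsilon)}\operatorname{Ext}^1_{\mathcal O}(M,\Bbbk_\delta).$$
Each such $\delta$ lies in $Z$ and has $|\delta|=n$. The product vanishes by Step 1. ∎

## 4. The cocycle: proof of Theorem 1(2)

Let $e:\mathcal T\to\mathcal T$ be multiplication by $d$ in total degree $d$. It is a derivation and a coderivation, but it need not preserve $J$. To measure the failure, define
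$$\kappa:\mathcal T\to L,\qquad\kappa(a)=\phi\bigl(e(a_1)Sa_2\bigr).$$
The derivation and coderivation rules give
$$\begin{aligned}\kappa(ab)&=\kappa(a)\varepsilon(b)+\phi(a_1)\kappa(b)\phi(Sa_2),\\ \Delta\kappa(a)&=\kappa(a)\otimes1+a_{-1}\otimes\kappa(a_0).\end{aligned} \tag{6}$$
By the first identity, $\kappa$ induces a map $M_L\to L$. For $L=A$ this map is zero, since $e$ preserves the Hopf ideal $J_0$. Passing to associated graded spaces, we conclude that in general $\kappa$ maps $(M_L)_{\le d}$ into $L_{d-1}$.

**Proposition 5.** *There is an $L$-linear map $\xi:M_L\to\Bbbk$ such that*
$$\kappa(z)+z_{-1}\,\xi(z_0)=\xi(z)1\qquad(z\in M_L). \tag{7}$$

*Proof.* Let $\widetilde M=M_L\oplus\Bbbk w$ as an $L$-module, with $w$ trivial. Define a coaction by
$$w\mapsto1\otimes w,\qquad z\mapsto z_{-1}\otimes z_0+\kappa(z)\otimes w .$$
By (6), $\widetilde M$ is a YD module. A solution of (7) is exactly the restriction to $M_L$ of a YD morphism $\widetilde M\to\Bbbk$ sending $w$ to $1$. So we must show that $\Bbbk w$ is a direct summand of the YD module $\widetilde M$.

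Call a finite increasing filtration $(W_d)$ of $\widetilde M$ an *$n$-filtration* if:

- $L_aW_d\subset W_{a+d}$, and the coaction maps $W_d$ into $\sum_aL_a\otimes W_{d-a}$;
- it induces the given filtration on the quotient $M_L$;
- $w\in W_n\setminus W_{n-1}$.

Since $\kappa$ lowers degree, setting $W_d=(M_L)_{\le d}\oplus\Bbbk w$ for $d\ge1$ and $W_d=0$ for $d\leq 0$ gives a $1$-filtration.

Given an $n$-filtration, Lemmas 3 and 4 provide a graded YD retraction $p:\operatorname{gr}\widetilde M\to\Bbbk w$. Replace $W_n$ by the preimage of $(\ker p)_n$ under $W_n\to W_n/W_{n-1}$, and leave the other terms unchanged. The first condition persists because $\ker p$ is a YD submodule containing all components of degree other than $n$. The induced filtration on $M_L$ is unchanged, and $w$ now first appears in degree $n+1$. We have obtained an $(n+1)$-filtration.

Choose $t$ with $L=L_t$ and $M_L=(M_L)_{\le t}$, and take an $n$-filtration with $n>2t$. Then $W_t=W_{2t}$ is a complement to $\Bbbk w$. It is a subcomodule, and it is a submodule because $LW_t\subset W_{2t}$. ∎

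Write $*$ for convolution and $m$ for the multiplication of $\mathcal T$. Call $f\in\mathcal T^*$ *$H$-invariant* if $f(hah')=\varepsilon(h)f(a)\varepsilon(h')$ for all $h,h'\in H$. Such functionals form a convolution algebra, in which $f$ is invertible whenever $f(1)=1$. For such $f$ put
$$\Theta_f=f*\mathrm{id}*f^{-1},\qquad\sigma_f=(f\otimes f)*(f^{-1}\circ m).$$
Then $\Theta_f$ is a coalgebra automorphism of $\mathcal T$ with $\operatorname{gr}\Theta_f=\mathrm{id}$. The coboundary $\sigma_f$ is a Hopf $2$-cocycle on $\mathcal T$. Substituting the definitions gives
$$\Theta_f(a)\Theta_f(b)=\Theta_f\bigl(\sigma_f(a_1,b_1)\,a_2b_2\,\sigma_f^{-1}(a_3,b_3)\bigr). \tag{8}$$
Say that $f$ is *adapted to $L$* if, in addition, $\Theta_f(J_0)=J$ and $\sigma_f$ factors through $A\otimes A$.

**Proposition 6.** *Every $L$-linear solution $\xi$ of (7) extends to a functional on $\mathcal T$ for which the equation*
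$$f\circ e=-f*\xi,\qquad f|_H=\varepsilon \tag{9}$$
*has a unique solution. This solution is adapted to $L$.*

*Proof.* By Lemma 3, $\xi$ extends $H$-linearly to $L\otimes_HV=\mathcal T^+/(J\mathcal T^++\mathcal TH^+)$. Setting $\xi(1)=0$, we obtain an $H$-invariant functional on $\mathcal T$ with
$$\xi(H)=0,\qquad\xi(\mathcal T^+J+J\mathcal T^+)=0. \tag{10}$$

Equation (7) says that $\phi e*\phi S+\phi*\xi*\phi S-\xi$ vanishes on $J$. Since $J$ is a coideal, so does the convolution of this map with $\phi$. Hence the operator
$$\widetilde e=e+\mathrm{id}*\xi-\xi*\mathrm{id}$$
preserves $J$.

In homogeneous components, (9) reads $d\,f_d=-\sum_{j=1}^d f_{d-j}*\xi_j$. This has a unique solution, and the solution is $H$-invariant.

For a linear map $u$ defined on $\mathcal T$ or $\mathcal T\otimes\mathcal T$, let $u'$ be its composite with the degree operator. The operation $u\mapsto u'$ is a derivation for convolution. We have $f'=-f*\xi$, and hence $(f^{-1})'=\xi*f^{-1}$. Therefore
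$$\Theta_f\circ e=(f*\mathrm{id}*f^{-1})'=f*\widetilde e*f^{-1}=\widetilde e\circ\Theta_f .$$
So $\Theta_f^{-1}(J)$ is stable under $e$, and is thus a graded subspace. Its associated graded space is $\operatorname{gr}J=J_0$. Hence $\Theta_f^{-1}(J)=J_0$.

Put $\partial\xi=\xi\otimes\varepsilon+\varepsilon\otimes\xi-\xi\circ m$. Differentiating $\sigma_f$ gives
$$\sigma_f'=-(f\otimes f)*\partial\xi*(f^{-1}\circ m)=-c*\sigma_f,\qquad c=\partial\xi\circ(\Theta_f\otimes\Theta_f).$$
By (10), $\partial\xi$ factors through $L\otimes L$ and vanishes in degree zero. So $c$ factors through $A\otimes A$ and vanishes in degree zero. The degree zero part of $\sigma_f$ is $\varepsilon\otimes\varepsilon$. By induction on degree, the equation $\sigma_f'=-c*\sigma_f$ shows that $\sigma_f$ factors through $A\otimes A$. ∎

Propositions 5 and 6 give a functional $f$ adapted to $L$. Then $\sigma=\sigma_f$ is a Hopf $2$-cocycle on $A$. By (8), $\Theta_f$ induces a Hopf algebra isomorphism from the cocycle deformation $A^\sigma$ onto $L$. **This proves Theorem 1(2).** ∎

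## 5. The parameters: proof of Theorem 1(1)

We recall the definitions from [AG, §1.1]. Let $\mathcal G$ be a minimal set of $\mathbb Z^\theta$-homogeneous generators of $I$. It gives a basis of $M/VM=I/(VI+IV)$. For $r\in\mathcal G$ of degree $\gamma$, write $g_r,\chi_r,|r|$ for $g_\gamma,\chi_\gamma,|\gamma|$. Put
$$\mathcal R=\{\lambda\in\Bbbk^{\mathcal G}:\lambda_r=0\text{ if }\chi_r\ne\varepsilon\text{ or }g_r=1\}.$$
Fix any stratification $\mathcal G=\mathcal G_0\sqcup\dots\sqcup\mathcal G_\ell$ such that each $r\in\mathcal G_k$ satisfies $\Delta r=r\otimes1+g_r\otimes r$ in $\mathcal H_k=\mathcal T/\langle\mathcal G_0,\dots,\mathcal G_{k-1}\rangle$.

Start with $\mathcal A_0=\mathfrak u_0=\mathcal T$. Suppose that the quotient $\mathcal A_k$ of $\mathcal T$ is a $(\mathfrak u_k,\mathcal H_k)$-bicleft object, with coactions induced by $\Delta$. For $r\in\mathcal G_k$, let $y_r\in\mathcal A_k$ be the image of $r$ under an $H$-equivariant section. It has adjoint weight $\chi_r$, and its two coactions are
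$$y_r\mapsto y_r\otimes1+g_r\otimes r,\qquad y_r\mapsto\tilde r\otimes1+g_r\otimes y_r. \tag{11}$$
The second formula defines $\tilde r\in\mathfrak u_k$. With $r$ running over $\mathcal G_k$, set
$$\mathcal A_{k+1}=\mathcal A_k/\langle y_r-\lambda_r\rangle,\qquad \mathfrak u_{k+1}=\mathfrak u_k/\langle\tilde r-\lambda_r(1-g_r)\rangle .$$
By the general construction of [A+, §5] and [AAG, §3], $\mathcal A_{k+1}$ is a $(\mathfrak u_{k+1},\mathcal H_{k+1})$-bicleft object *provided it is nonzero*. Finally, $\mathfrak u(\lambda)=\mathfrak u_{\ell+1}$.

We will read off $\lambda$ from an adapted functional, and the nonvanishing will then be automatic. The next lemma serves only to arrange that $\lambda_r=0$ when $g_r=1$.

**Lemma 7.** *Let $\eta$ be a functional on $M/VM$ supported in degrees $\gamma$ with $g_\gamma=1$ and $\chi_\gamma=\varepsilon$. Then $\eta:M\to\Bbbk$ is a YD morphism. Equivalently, it is an $A$-linear solution of (7) for $L=A$.*

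*Proof.* It suffices to show that $\eta F_i=0$ for each $i$. The support of $\eta$ lies in $Z$, where $K_i=K_i'=1$. Thus $\eta F_iE_j=\eta E_jF_i=0$. So $\eta F_i$ is a functional on $M/VM$ supported in degrees $\alpha_i+Z$. It vanishes by (1). ∎

Let $f$ be adapted to $L$, and let $C_f$ be $A$ with the product $a\cdot b=\sigma_f(a_1,b_1)a_2b_2$. Through the isomorphism $A^{\sigma_f}\simeq L$, this is the standard $(L,A)$-bicleft object [S]. The definitions of $\sigma_f$ and $\Theta_f$ show that
$$\psi_f=f^{-1}*\pi:\mathcal T\to C_f$$
is a unital algebra map, left colinear along $\phi$ and right colinear along $\pi$. Also $\varepsilon\psi_f=f^{-1}$.

**Claim.** *For each $k\le\ell+1$ there are scalars $\lambda_r$, for $r\in\mathcal G_0\cup\dots\cup\mathcal G_{k-1}$, satisfying the conditions of $\mathcal R$, and an adapted $f$, such that $\phi$ factors through $\mathfrak u_k$ and $\psi_f$ factors through $\mathcal A_k$. In particular, $\mathcal A_k\neq0$.*

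*Proof.* The case $k=0$ is §4. Assume the claim for some $k\le\ell$, and let $r\in\mathcal G_k$. Since $f^{-1}$ is $H$-invariant, $f^{-1}(y_r)=0$ if $\chi_r\ne\varepsilon$. We first modify $f$ so that this also holds if $g_r=1$.

Define $\eta$ on $M/VM$ by $\eta(r)=-|r|\,f^{-1}(y_r)$ for those $r\in\mathcal G_k$ with $g_r=1$ and $\chi_r=\varepsilon$. Let $\eta$ vanish on the rest of $\mathcal G$. Lemma 7 and Proposition 6 give a functional $v$ adapted to $A$, with $v'=-v*\eta$. By (10), the extension of $\eta$ factors through $\mathcal H_k$, and hence so do $v$ and $v^{-1}$. Evaluating $(v^{-1})'=\eta*v^{-1}$ at the skew-primitive element $r\in\mathcal H_k$ gives $v^{-1}(r)=\eta(r)/|r|$.

The functional $v*f$ is adapted to $L$, because
$$\Theta_{v*f}=\Theta_f\circ\Theta_v,\qquad \sigma_{v*f}=\bigl(\sigma_f\circ(\Theta_v\otimes\Theta_v)\bigr)*\sigma_v .$$
The map $\psi_{v*f}=f^{-1}*(v^{-1}*\pi)$ still factors through $\mathcal A_k$, since $\Delta$ induces the coaction $\mathcal A_k\to\mathcal A_k\otimes\mathcal H_k$. By (11),
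$$(v*f)^{-1}(y_r)=f^{-1}(y_r)+\eta(r)/|r| .$$
Replace $f$ by $v*f$. The scalars $\lambda_r:=f^{-1}(y_r)$, for $r\in\mathcal G_k$, now satisfy the conditions of $\mathcal R$.

Since $\pi(r)=0$, the first formula in (11) shows that $\psi_f(y_r)$ is right coinvariant. It is therefore the scalar $\lambda_r$. Applying $\phi\otimes\psi_f$ to the second formula gives $\lambda_r=\phi(\tilde r)+\lambda_rg_r$. Thus $\psi_f$ factors through $\mathcal A_{k+1}$ and $\phi$ factors through $\mathfrak u_{k+1}$. ∎

Take $k=\ell+1$. Then $\psi_f:\mathcal A_{\ell+1}\to C_f$ is a morphism of right $A$-Galois objects, so it is bijective. These objects are left Galois over $\mathfrak u(\lambda)$ and $L$ respectively. Their canonical maps identify $\psi_f\otimes\psi_f$ with
$$\phi\otimes\psi_f:\mathfrak u(\lambda)\otimes\mathcal A_{\ell+1}\to L\otimes C_f .$$
Hence $\phi:\mathfrak u(\lambda)\to L$ is an isomorphism. **This proves Theorem 1(1).** ∎

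## 6. Remarks on the hypotheses

Two assumptions are implicit in the printed statement of [AG, Theorem 1.1] and are used in its proof. Neither can be dropped.

**The diagram of $L$ is finite-dimensional.** This is needed to apply [An]. Without it, the quantum divided power algebra in one variable at a root of unity gives a counterexample.

**A lifting map exists.** Conclusion (1) itself implies this. It is automatic when $S^2=\mathrm{id}$ on $H$, which includes all finite-dimensional $H$ and all group algebras. Indeed, lift $x_i$ to a skew-primitive $a_i\in L$. Since $q_{ii}\ne1$, adding a multiple of $1-g_i$ achieves $S^2a_i=q_{ii}^{-1}a_i$. Then $ha_i-\chi_i(h_1)a_ih_2$ lies in $H$ and in the $q_{ii}^{-1}$-eigenspace of $S^2$, so it is zero.

For arbitrary cosemisimple $H$, the lifting map must be part of the definition. Let $Q$ be the regular supermodule over the exterior algebra on one odd primitive element $\tau$. The module $\Bbbk^2\oplus Q\oplus Q^*$ has superdimension $2$ and an invariant nondegenerate skew form. By the Temperley–Lieb presentation, it defines a tensor functor on $\operatorname{Rep}SL_2$. Reconstruction gives a cosemisimple Hopf superalgebra on which convolution supercommutator with $\tau$ is a nonzero odd biderivation of square zero. Adjoin an odd primitive $a$ with $a^2=0$ that acts by this biderivation, and bosonize. The associated graded Hopf algebra is $\Bbbk[x]/(x^2)\#H$, but there is no lifting map, because $a$ is not supercentral.
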